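\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]

\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon_\lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Geometric RSK, commuting matrices and the Toda lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of O'Connell's theorem that the continuous-time geometric
RSK mapping, with a linear path as input, solves the Toda lattice. The proof compares left and
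right multiplication by a bidiagonal matrix in Gelfand-Tsetlin coordinates.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Kirillov's geometric RSK correspondence~\cite{ki,ny} has a continuous-time form, due to
O'Connell~\cite{oc03} and Biane, Bougerol and O'Connell~\cite{bbo1,bbo2}, which converts a path
$\eta$ in $\R^n$ into a path of triangular arrays. If $\eta$ is a Brownian motion with drift
$\la$, the bottom row of the array is a diffusion governed by the quantum Toda lattice~\cite{noc}.
O'Connell established the classical counterpart of this result in~\cite{toda}. Suppose that
$\eta(t)=t\la$, and that the array starts either from the singular initial condition of the RSK
mapping or from a critical point of the potential $\F_\la$ of Givental~\cite{g} and Joe and
Kim~\cite{jk}. Then the bottom row solves the Toda equations with opposite sign. The Lax matrix,
the associated factorisations and a gradient representation of the flow can all be read off
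from the array. These are Theorems 8.4 and 8.5 of~\cite{toda}, stated in full as
Theorems~\ref{main} and~\ref{main1} below. Our purpose is to give a simpler proof of them.

The idea is as follows. Triangular arrays $X$ are coordinates on an open set of upper triangular
matrices $b$, and the RSK flow is $\dot b=\ep b$ for a constant bidiagonal matrix $\ep$. We write
this vector field in coordinates, and do the same for $\dot b=b\ep$. The two results agree
exactly at the critical points, so that
\be\label{slogan}
X\mbox{ is critical for }\F_\la\quad\Longleftrightarrow\quad \ep b=b\ep .
\ee
The right-hand condition is clearly preserved by the flow, and it holds for the singular solution
$b=e^{t\ep}$. It also makes the Lax matrix tridiagonal, by giving it two expressions, one lower
and one upper Hessenberg. Both coordinate computations use just one further matrix, again
bidiagonal, which links consecutive rows of the array.

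In~\cite{toda}, the flow is linearised by an induction on a factorisation of $b$, and a formula of
Berenstein, Fomin and Zelevinsky~\cite{bfz} is quoted for the Gauss decomposition. Invariance of
the critical set is checked by differentiating its equations, and further inductions give the Lax
matrix and the formulas for the potential. The singular solution requires a non-intersecting path
formula and a limit of critical points escaping to infinity. The argument here replaces all of
these steps. Beyond linear algebra and calculus it quotes only the Heine-Szeg\H{o} identity, and
that only to rewrite a determinant as a matrix integral.

The equivalence \eqref{slogan} itself is not new. Up to conventions, it is the type $A$ case of a
theorem of Rietsch~\cite[Theorem 4.1]{r2}, which identifies the critical locus of a Lie-theoretic
potential with a stabiliser studied by Peterson; see also~\cite{r1} for $\la=0$, and the
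exposition in~\cite[Section 7]{lam}. Rietsch's proof analyses tangent spaces to intersections of
Bruhat cells, and a separate comparison leads to the coordinates of~\cite{g,jk}. We prove
\eqref{slogan} directly, from the same calculation that linearises the flow. Obtaining Toda
solutions from a centraliser by Gauss decomposition goes back to Kostant~\cite{k}, and the
differentiation of Gauss factors in \eqref{gauss-dot} is as in~\cite{bbo2,toda}. In later work,
O'Connell~\cite{sbt} interpreted the two-particle case as a B\"acklund transformation, and
Ercolani and Ramalheira-Tsu~\cite{er} recovered the differential equations of~\cite{toda} from
Lusztig factorisations for the full Kostant-Toda lattice. What we contribute is the comparison of
the two vector fields and the resulting proof.

Section~\ref{s-prelim} sets up the coordinates and the linking matrix. The two vector fields are
computed in Section~\ref{s-rsk} and compared in Section~\ref{s-crit}. Section~\ref{s-toda}
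identifies the Lax matrix, and Section~\ref{s-flows} contains the main theorems.

\section{Preliminaries}\label{s-prelim}

A {\em triangle} is a real array $X=(x^m_i,\ 1\le i\le m\le n)$, and $\T$ is the space of
triangles. To $X$ we attach the positive numbers
$$u^m_i=e^{x^{m+1}_{i+1}-x^m_i},\qquad v^m_i=e^{x^m_i-x^{m+1}_i},\qquad 1\le i\le m<n,$$
and $q^m_i=e^{x^m_{i+1}-x^m_i}$, $1\le i<m\le n$. {\em Outside these ranges of indices, $u$, $v$
and $q$ are zero.} Then
\be\label{quv}
q^{m+1}_i=u^m_iv^m_i,\qquad q^m_i=u^m_iv^m_{i+1},\qquad 1\le i\le m<n.
\ee

For a real upper triangular $n\times n$ matrix $b$, let $\Delta^m_k(b)$ be the minor with rows
$1,\ldots,k$ and columns $m-k+1,\ldots,m$, and put $\Delta^m_0=1$. Let $\cP$ be the open set on
which $\Delta^m_k>0$ for all $1\le k\le m\le n$, and define $f:\cP\to\T$, $b\mapsto X$, by
$$x^m_1+\cdots+x^m_k=\log\Delta^m_k(b).$$
This map is a diffeomorphism. Indeed, $\Delta^m_k$ equals $b_{km}\Delta^{m-1}_{k-1}$ plus a
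polynomial in the other entries $b_{ij}$ with $i\le k$ and $j\le m$. By induction on $k+m$,
arbitrary positive values of the minors therefore determine the entries, uniquely and smoothly.

Write $e_i$ for the standard basis vectors and $A_{[m]}$ for the top left $m\times m$ block of
$A$. Taking this block respects products of upper triangular matrices. Define $m\times m$
matrices $W_m$, and $(m+1)\times m$ matrices $J$ and $J'$, by
$$W_me_i=(-1)^{i-1}e_{m+1-i},\qquad Je_i=e_i,\qquad J'e_i=e_{i+1}.$$
The matrix $\bar w_0=W_n$ is the usual representative of the longest permutation. For upper
triangular $A$,
\be\label{J}
A_{[m+1]}J=JA_{[m]},\qquad JW_m=-W_{m+1}J'.
\ee

Let $b\in\cP$ and $X=f(b)$. The leading principal $k\times k$ minor of $b_{[m]}W_m$ is
$\Delta^m_k(b)$, since the signs in $W_m$ cancel the sign from reversing $k$ columns. Hence there
is a unique Gauss decomposition, depending smoothly on $b$,
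\be\label{gauss}
b_{[m]}W_m=L^{(m)}R^{(m)},\qquad R^{(m)}_{ii}=e^{x^m_i},
\ee
with $L^{(m)}$ lower unitriangular and $R^{(m)}$ upper triangular. Finally, let $l_i(a)$ be the
identity matrix with an additional entry $a$ in position $(i+1,i)$, and set
$$h(X)=L_1(u^1)\cdots L_{n-1}(u^{n-1}),\qquad L_m(u^m)=l_m(u^m_m)\cdots l_1(u^m_1).$$
The last assertion of the following proposition is the formula from~\cite{bfz} mentioned above.

\begin{prop}\label{link}
For $m<n$, the matrix $K_m=(L^{(m+1)})^{-1}JL^{(m)}$ is bidiagonal:
$$K_me_i=e_i-u^m_ie_{i+1},\qquad 1\le i\le m.$$
Consequently $L^{(n)}=h(X)$.
\end{prop}

\begin{proof}
By \eqref{J}, $Jb_{[m]}W_m=-b_{[m+1]}W_{m+1}J'$. Substituting \eqref{gauss} gives
$$K_m=(L^{(m+1)})^{-1}JL^{(m)}=-R^{(m+1)}J'(R^{(m)})^{-1}.$$
The first expression vanishes above the diagonal and has ones on the diagonal. The second
vanishes below the subdiagonal and has $(i+1,i)$ entry
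$-R^{(m+1)}_{i+1,i+1}/R^{(m)}_{ii}=-u^m_i$. This determines $K_m$. Appending the column
$e_{m+1}$ to $K_m$, we get, in dimension $m+1$,
$$(L^{(m+1)})^{-1}(L^{(m)}\oplus1)=l_1(-u^m_1)\cdots l_m(-u^m_m)=L_m(u^m)^{-1}.$$
Thus $L^{(m+1)}=(L^{(m)}\oplus1)L_m(u^m)$, and iterating gives $L^{(n)}=h(X)$.
\end{proof}

\section{Geometric RSK and matrix multiplication}\label{s-rsk}

Fix $\la\in\R^n$. Let $\ep$ be the upper bidiagonal matrix with diagonal $\la$ and ones on the
superdiagonal. The geometric RSK mapping sends a smooth path $\eta$ with $\eta(0)=0$ to
$\Pi\eta(t)=f(b(t))$, $t>0$, where $\dot b=\epsilon_{\dot\eta}b$ and $b(0)=I$. For $\eta(t)=t\la$
this means $b(t)=e^{t\ep}$.

Inserting the same linear path into a given triangle defines the flow $S^\la_t$ of the system
$\dot x^m_i=p^m_i(X)$. Here $p$, together with its mirror image $\tilde p$, is given recursively by
\begin{align}
p^m_m&=\la_m-u^{m-1}_{m-1},& p^{m+1}_i&=p^m_i+u^m_i-u^m_{i-1},\label{p}\\
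\tilde p^m_1&=\la_m+v^{m-1}_1,& \tilde p^{m+1}_{i+1}&=\tilde p^m_i+v^m_{i+1}-v^m_i,\label{pt}
\end{align}
where $1\le m\le n$ on the left and $1\le i\le m<n$ on the right.

For $b\in\cP$ and upper triangular $A$, put
$$\widehat A^{(m)}=(L^{(m)})^{-1}A_{[m]}L^{(m)}.$$
We write $M^{(m)}$ for this matrix when $A=\ep$, and $\tilde M^{(m)}$ when $A=b\ep b^{-1}$.

\begin{prop}\label{two}
Let $b\in\cP$ and $X=f(b)$.
\begin{itemize}
\item[\rm(i)] $M^{(m)}$ has diagonal $p^m$, ones on the superdiagonal, and zeros above that.
\item[\rm(ii)] $\tilde M^{(m)}$ has diagonal $\tilde p^m$, subdiagonal $-q^m$, and zeros below that.
\item[\rm(iii)] The differential of $f$ at $b$ sends $\ep b$ to $p$, and $b\ep$ to $\tilde p$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{J} and the definition of $K_m$,
\be\label{inter}
\widehat A^{(m+1)}K_m=K_m\widehat A^{(m)}.
\ee
For both choices of $A$ we have $\tr\widehat A^{(m)}=\la_1+\cdots+\la_m$. In particular
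$M^{(1)}=\tilde M^{(1)}=\la_1$.

(i) Conjugating $(\ep)_{[m]}$ by a lower unitriangular matrix does not change its entries above
the diagonal. If $d^m$ is the diagonal of $M^{(m)}$, the $(i,i)$ entry of \eqref{inter} therefore
reads
$$d^{m+1}_i-u^m_i=d^m_i-u^m_{i-1},\qquad 1\le i\le m.$$
Summing over $i$ and comparing traces gives $d^{m+1}_{m+1}=\la_{m+1}-u^m_m$. This is the
recursion \eqref{p}.

(ii) By \eqref{gauss},
$$\tilde M^{(m)}=R^{(m)}\big[W_m^{-1}(\ep)_{[m]}W_m\big](R^{(m)})^{-1}.$$
The matrix in brackets is lower bidiagonal, with subdiagonal entries $-1$. So $\tilde M^{(m)}$
vanishes below the subdiagonal, and its $(i+1,i)$ entry is
$-R^{(m)}_{i+1,i+1}/R^{(m)}_{ii}=-q^m_i$. If $d^m$ now denotes its diagonal, the $(i+1,i)$ entry
of \eqref{inter} reads
$$-q^{m+1}_i-u^m_id^{m+1}_{i+1}=-u^m_id^m_i-q^m_i,\qquad 1\le i\le m.$$
By \eqref{quv}, this says $d^{m+1}_{i+1}=d^m_i+v^m_{i+1}-v^m_i$. Comparing traces gives
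$d^{m+1}_1=\la_{m+1}+v^m_1$. This is the recursion \eqref{pt}.

(iii) Differentiating \eqref{gauss} in the direction $\dot b=Ab$ gives
\be\label{gauss-dot}
(L^{(m)})^{-1}\dot L^{(m)}+\dot R^{(m)}(R^{(m)})^{-1}=\widehat A^{(m)}.
\ee
The first term is strictly lower triangular, and the second is upper triangular with diagonal
$\dot x^m$. Hence $\dot x^m$ is the diagonal of $\widehat A^{(m)}$. Now take $A=\ep$ and
$A=b\ep b^{-1}$.
\end{proof}

\begin{prop}\label{linear}
If $b\in\cP$ and $t\ge0$, then $e^{t\ep}b\in\cP$ and $S^\la_tf(b)=f(e^{t\ep}b)$.
\end{prop}

\begin{proof}
As long as $b(t)=e^{t\ep}b$ stays in $\cP$, Proposition~\ref{two} shows that $f(b(t))$ solves
$\dot X=p(X)$. Summing \eqref{p}, we find
$$\frac d{dt}\log\Delta^m_k(b(t))=\sum_{i=1}^kp^m_i
=\sum_{i=1}^k\la_i+\sum_{j=k}^{m-1}u^j_k\ \ge\ \sum_{i=1}^k\la_i .$$
So none of the minors can reach zero in finite time, and $b(t)$ never leaves $\cP$.
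\end{proof}

\section{Critical points and commuting matrices}\label{s-crit}

The potential of~\cite{g,jk} is
$$\F_\la(X)=\F(X)+\sum_{m=1}^n\la_m\Big(\sum_{i=1}^{m-1}x^{m-1}_i-\sum_{i=1}^mx^m_i\Big),
\qquad \F(X)=\sum_{1\le i\le m<n}(u^m_i+v^m_i).$$
In terms of
$$\alpha^m_i=\la_m+v^{m-1}_i-u^{m-1}_{i-1},\qquad \beta^m_i=\la_{m+1}+v^m_i-u^m_i\quad(m<n),$$
its partial derivatives are
\be\label{dF}
\frac{\partial\F_\la}{\partial x^m_i}=\beta^m_i-\alpha^m_i\quad(m<n),\qquad
\frac{\partial\F_\la}{\partial x^n_i}=-\alpha^n_i.
\ee
Let $\T_\la$ be the set of triangles which are critical for variations fixing the bottom row,
that is, those with $\alpha^m_i=\beta^m_i$ for $1\le i\le m<n$. The system
$\dot x^m_i=\alpha^m_i$ is the `shuffling type' dynamics of~\cite{toda}, and we denote its flow by
$\tilde S^\la_t$.

\begin{prop}\label{comm}
Let $b\in\cP$ and $X=f(b)$. Then $X\in\T_\la$ if and only if $\ep b=b\ep$. In that case
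$p=\tilde p=\alpha$ at $X$.
\end{prop}

\begin{proof}
The differential of $f$ is injective, so by Proposition~\ref{two}(iii), $\ep b=b\ep$ is
equivalent to $p=\tilde p$. Subtracting $\alpha$ from \eqref{p} and \eqref{pt} puts these
recursions in the form
\begin{align*}
p^m_m-\alpha^m_m&=0,& p^{m+1}_i-\alpha^{m+1}_i&=p^m_i-\beta^m_i,\\
\tilde p^m_1-\alpha^m_1&=0,& \tilde p^{m+1}_{i+1}-\alpha^{m+1}_{i+1}&=\tilde p^m_i-\beta^m_i.
\end{align*}
If $X\in\T_\la$, induction on $m$ gives $p=\alpha=\tilde p$. Conversely, suppose $p=\tilde p$.
The equations on the right show that $p-\alpha$ is constant along each row, and those on the left
show that the constant is zero. The equations on the right then give
$\beta^m_i=p^m_i=\alpha^m_i$ for $m<n$.
\end{proof}

\begin{ex}
For $n=2$, write $y=x^1_1$ and $x=x^2$. Then
$$b=\begin{pmatrix}e^y&e^{x_1}\\0&e^{x_1+x_2-y}\end{pmatrix},\qquad
\ep b-b\ep=-e^{x_1}\frac{\partial\F_\la}{\partial y}\begin{pmatrix}0&1\\0&0\end{pmatrix}.$$
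\end{ex}

The gradient representation of the flow refers to the critical value
$$u_\la(x)=\F_\la(X^*_\la(x)),$$
where $X^*_\la(x)$ is the element of $\T_\la$ with bottom row $x\in\R^n$. This element exists, is
unique and depends smoothly on $x$, by the following convexity argument (compare~\cite{r1}).
Assume $n\ge2$, the case $n=1$ being trivial. Each $u^m_i$ and $v^m_i$ is at most $\F$, so
$$x^n_{i+n-m}-(n-m)\log\F(X)\le x^m_i\le x^n_i+(n-m)\log\F(X).$$
With the bottom row fixed, $\F$ therefore grows exponentially in $\max|x^m_i|$, and $\F_\la$
attains a minimum. The Hessian form of $\F_\la$ is $\sum e^{a-a'}(\delta a-\delta a')^2$, summed
over the terms $e^{a-a'}$ of $\F$. These terms connect every entry to the bottom row, so the form
is positive definite on variations fixing that row. This gives uniqueness and, by the implicit
function theorem, smoothness.

\section{The Toda lattice}\label{s-toda}

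With $q_i=e^{x_{i+1}-x_i}$ and $q_0=q_n=0$, the opposite sign Toda equations are
\be\label{toda}
\dot x_i=p_i,\qquad \dot p_i=q_{i-1}-q_i,\qquad 1\le i\le n.
\ee
The Lax matrix $M$ is tridiagonal, with diagonal $p$, subdiagonal $-q$ and ones on the
superdiagonal. Let $Q$ be its strictly lower triangular part and $P=M-Q$. The {\em Toda flow} is
$\dot M=[M,Q]$; entry by entry, it says that $\dot p_i=q_{i-1}-q_i$ and
$\dot q_i=(p_{i+1}-p_i)q_i$. We write $\M_\la$ for the set of tridiagonal matrices with ones on
the superdiagonal and eigenvalues $\la_1,\ldots,\la_n$.

For a triangle $X$, let $g_\la(X)$ be the Lax matrix with $p=p^n(X)$ and $q=q^n(X)$.\footnote{In
the definition of $g_\la$ in~\cite{toda}, the indices $n$ in the formula for $p^m_m$ should be
read as $m$, in agreement with the equations for $S^\la_t$ there and with \eqref{p}.}

\begin{prop}\label{lax}
If $X\in\T_\la$ and $L=h(X)$, then $g_\la(X)=L^{-1}\ep L$.
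\end{prop}

\begin{proof}
By Proposition~\ref{link}, $L^{-1}\ep L=M^{(n)}$. By Proposition~\ref{comm},
$M^{(n)}=\tilde M^{(n)}$. Parts (i) and (ii) of Proposition~\ref{two} now give all the entries of
this matrix.
\end{proof}

\section{Flows on critical triangles}\label{s-flows}

We can now prove the two theorems of~\cite{toda}. As noted there, the case $\la=0$ of part (iii)
below is due to Givental~\cite{g}.

\begin{thm}\label{main}
Let $\la\in\R^n$ and $X(0)\in\T_\la$. Then $X(t)=S^\la_tX(0)$ is defined for all $t\ge0$, lies in
$\T_\la$, and equals $\tilde S^\la_tX(0)$. Put $M=g_\la(X)$, $b=f^{-1}(X)$, $L=h(X)$ and $x=x^n$,
and let $Q$ and $P$ be as in Section~\ref{s-toda}. The following hold for all $t\ge0$.
\begin{itemize}
\item[\rm(i)] $M(t)=L(t)^{-1}\ep L(t)$, and there are Gauss decompositions
$$b(t)\bar w_0=L(t)R(t),\qquad e^{tM(0)}=\mathsf n(t)\mathsf r(t),$$
with $\mathsf n(t)=L(0)^{-1}L(t)$ and $\mathsf r(t)=R(t)R(0)^{-1}$. Their factors satisfy
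$$\dot L=LQ,\qquad \dot R=PR,\qquad \dot{\mathsf n}=\mathsf nQ,\qquad \dot{\mathsf r}=P\mathsf r.$$
In particular, $M$ solves the Toda flow on $\M_\la$, and $x$ solves \eqref{toda}.
\item[\rm(ii)] For $1\le m\le n$,
$$\la_m=\sum_{i=1}^m\dot x^m_i-\sum_{i=1}^{m-1}\dot x^{m-1}_i.$$
\item[\rm(iii)] The bottom row satisfies
$$\F(X)=\sum_{i=1}^n(n+1-2i)\,\dot x_i,\qquad \dot x=-\nabla u_\la(x).$$
\end{itemize}
\end{thm}

\begin{proof}
By Proposition~\ref{linear}, $b(t)=e^{t\ep}b(0)$. Since $b(0)$ commutes with $\ep$, so does
$b(t)$. Proposition~\ref{comm} therefore gives $X(t)\in\T_\la$ and $\dot X=p=\alpha$, whence also
$X(t)=\tilde S^\la_tX(0)$.

(i) The formula for $M$ is Proposition~\ref{lax}. The decomposition of $b\bar w_0$ is
\eqref{gauss} with $m=n$, by Proposition~\ref{link}. Equation \eqref{gauss-dot} reads
$L^{-1}\dot L+\dot RR^{-1}=M$, and its two triangular parts are $\dot L=LQ$ and $\dot R=PR$. The
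equations for $\mathsf n$ and $\mathsf r$ follow, as does $\dot M=[M,Q]$. Together with
$\dot x=p^n$, this gives \eqref{toda}. Finally, $e^{t\ep}L(0)R(0)=L(t)R(t)$, so
$$e^{tM(0)}=L(0)^{-1}e^{t\ep}L(0)=L(0)^{-1}L(t)R(t)R(0)^{-1}.$$

(ii) We have $\sum_i\dot x^m_i=\tr M^{(m)}=\la_1+\cdots+\la_m$.

(iii) By \eqref{dF}, the gradient of $\F_\la$ at $X$ equals $-\dot x$ on the bottom row and
vanishes on the other rows. As $X=X^*_\la(x)$, the chain rule gives $\nabla u_\la(x)=-\dot x$.
Next, let $\rho$ be the triangle $\rho^m_i=m+1-2i$. Its rows sum to zero, and replacing $X$ by
$X+s\rho$ multiplies every $u^m_i$ and $v^m_i$ by $e^{-s}$. The derivative of $\F_\la$ in the
direction $\rho$ is therefore $-\F(X)$. Computed from the gradient, it is
$-\sum_i\rho^n_i\dot x_i$.
\end{proof}

The solution issuing from the identity matrix is covered by the same argument, once we know that
it enters $\cP$.

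\begin{thm}\label{main1}
Let $\la\in\R^n$, $\eta(t)=t\la$ and $b(t)=e^{t\ep}$. For $t>0$ we have $b(t)\in\cP$ and
$X(t)=\Pi\eta(t)=f(b(t))\in\T_\la$. The conclusions of Theorem~\ref{main} hold with any $s>0$ as
initial time. Thus $g_\la(X(t))$, $t>0$, solves the Toda flow on $\M_\la$. It is singular at
$t=0$, where $q_k(t)\sim k(n-k)/t^2$ for $1\le k<n$.

For $i\le j$, with a positively oriented contour around $\la_i,\ldots,\la_j$,
\be\label{contour}
b_{ij}(t)=\frac1{2\pi\iota}\oint\frac{e^{tz}\,dz}{(z-\la_i)\cdots(z-\la_j)}.
\ee
In particular $b_{ii}(t)=e^{\la_it}$. If $i<j$ and $\la_i,\ldots,\la_j$ are distinct, then
\be\label{residue}
b_{ij}(t)=\sum_{k=i}^j\frac{e^{\la_kt}}{\prod_{i\le l\le j,\,l\ne k}(\la_k-\la_l)}
=\frac{\det\big[e^{\la_kt},\ \la_k^{j-i-1},\ \ldots,\ \la_k,\ 1\big]_{i\le k\le j}}
{\prod_{i\le k<l\le j}(\la_k-\la_l)}.
\ee
The minors $\tau_k=\Delta^n_k(b)=e^{x_1+\cdots+x_k}$ are given, in terms of the derivatives of
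$\tau=b_{1n}$, by
\be\label{hankel}
\tau_k=\det\big[\tau^{(k-1+i-j)}\big]_{1\le i,j\le k}.
\ee
If all $|\la_i|<1$ and $dV$ is the Haar probability measure on $U(k)$, then
\be\label{unitary}
\tau_k=\int_{U(k)}\frac{(\det V)^k\,e^{t\tr V}}{\prod_{i=1}^n\det(V-\la_iI)}\,dV.
\ee
If $\la=0$, then
\be\label{zero}
\tau_k=t^{k(n-k)}\prod_{j=0}^{k-1}\frac{j!}{(n-1-j)!}.
\ee
\end{thm}

\begin{proof}
For $t>0$ and $D=\diag(t,t^2,\ldots,t^n)$ we have $t\ep=D^{-1}\epsilon_{t\la}D$. Hence
\be\label{scale}
\Delta^m_k(b(t))=t^{k(m-k)}\Delta^m_k(e^{\epsilon_{t\la}}).
\ee
The $(i,j)$ entry of the minor $\Delta^m_k(e^{\epsilon_0})$ is $a_j(a_j-1)\cdots(a_j-i+2)/a_j!$,
where $a_j=m-k+j-1$. The numerator is a monic polynomial of degree $i-1$ in $a_j$, so by
Vandermonde's formula
$$\Delta^m_k(e^{\epsilon_0})=\prod_{j=0}^{k-1}\frac{j!}{(m-1-j)!}>0.$$
Together with \eqref{scale}, this proves \eqref{zero} and the stated asymptotics of
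$q_k=\tau_{k+1}\tau_{k-1}/\tau_k^2$. It also shows that $b(t)\in\cP$ for all small $t>0$, and hence
for all $t>0$ by Proposition~\ref{linear}. Since $b(s)$ commutes with $\ep$, we have
$X(s)\in\T_\la$ for every $s>0$, and Theorem~\ref{main} applies to $X(s+t)=S^\la_tX(s)$.

For $i\le j$, the $(i,j)$ entry of $(zI-\ep)^{-1}$ is $\prod_{k=i}^j(z-\la_k)^{-1}$, so
\eqref{contour} is Cauchy's formula for $e^{t\ep}$. The sum in \eqref{residue} is the sum of
residues, and it is also the expansion of the determinant along its first column.

Write $\partial=d/dt$. The two equations $\dot b=\ep b=b\ep$ say that
$b_{i+1,j}=(\partial-\la_i)b_{ij}$ and $b_{i,j-1}=(\partial-\la_j)b_{ij}$. Therefore, for all $i$
and $j$,
$$b_{ij}=\prod_{l<i}(\partial-\la_l)\prod_{l>j}(\partial-\la_l)\,\tau .$$
The two products are monic in $\partial$, of degrees $i-1$ and $n-j$. Unitriangular row and column
operations thus replace $b_{ij}$ by $\tau^{(i-1+n-j)}$ in the minor $\Delta^n_k(b)$, which gives
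\eqref{hankel}.

Finally, the Heine-Szeg\H{o} identity (see~\cite{bd}) states that, for a continuous function
$\varphi$ on the unit circle,
$$\det\Big[\frac1{2\pi\iota}\oint_{|z|=1}z^{i-j}\varphi(z)\frac{dz}z\Big]_{1\le i,j\le k}
=\int_{U(k)}\det\varphi(V)\,dV.$$
Take $\varphi(z)=z^ke^{tz}/\prod_l(z-\la_l)$. By \eqref{contour} the left side is \eqref{hankel},
and we obtain \eqref{unitary}.
\end{proof}

\begin{rem}
In~\cite{toda} the integral \eqref{unitary} is written with exponent $k-1$, and the measure is
not specified. The two formulas agree if that measure is taken to be $\det V\,dV$, which for
$k=1$ is $dz/2\pi\iota$.
\end{rem}

\end{document}
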